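# Counting the Branches of Gap Attractors: Edge-State Doubling in the Harper Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a spectral gap with label $N$, the attractor of the Harper map is a smooth curve whose poles, counted with orientation, number $N$. We determine how many poles there are when orientation is ignored. For every Diophantine frequency, this number is asymptotic to $N$ at all couplings below the critical value. At all couplings above it, and away from the gap edges, it is asymptotic to $2N$. The extra poles are counter-propagating edge states. The localization transition thus changes the shape of the gap attractors while leaving their topological invariant fixed.

---

Harper's equation [1],
$$(H\psi)_n\equiv\psi_{n+1}+\psi_{n-1}+2\epsilon\cos2\pi(n\omega+\phi)\,\psi_n=E\psi_n, \tag{1}$$
describes an electron on a square lattice with flux $\omega$ per plaquette. Here $\epsilon>0$ is the ratio of the two hopping amplitudes and $\phi$ is the momentum along one axis. For typical $\omega$ and $\phi$, its states are extended when $\epsilon<1$ and localized when $\epsilon>1$ [2,3]. For irrational $\omega$ the spectrum $\Sigma$ is a Cantor set [4]. On each gap the integrated density of states equals $\pm N\omega$ mod 1 for a positive integer $N$, the label [5], and every label occurs [6,7].

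In the variable $x_n=\psi_{n-1}/\psi_n$, Eq. (1) becomes the Harper map [8],
$$x_{n+1}=-[x_n-E+2\epsilon\cos2\pi\phi_n]^{-1},\qquad \phi_{n+1}=\phi_n+\omega \pmod 1. \tag{2}$$
For $E$ in a gap, let $\psi^\pm$ be the solutions that decay at $\pm\infty$. The attractor of the map is the graph of $x(\phi)=\psi^-_{-1}/\psi^-_0$, which is analytic apart from poles [9]. Negi and Ramaswamy [10] identified $N$ with the number of times this curve sweeps across the $x$ axis. They used $N$ to organize numerical scaling laws for the gap widths $w_N$ and for the depth of the Lyapunov exponent in the gaps. The exponential rate in their law for the widths has since been proved [11], and the depths are known to be monotone in the coupling on each side of $\epsilon=1$ [7].

The invariant, however, is a signed count. Let $B(E)$ be the number of poles of $x(\phi)$ in a period, with multiplicity. The poles cut the attractor into branches. Each pole is also an edge state, since $\psi_0^-=0$ makes $E$ a Dirichlet eigenvalue on a half-line. The winding number [5] and the bulk–edge correspondence [12] fix the difference between the numbers of poles of the two orientations, and so give only $B\ge N$. Counter-propagating edge states have been found in dimerized and driven variants of the model [13]. For Eq. (1) itself, we know of no earlier determination of $B$ at large $N$.

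In this Letter we prove the following. Let $\omega$ be Diophantine, $\|j\omega\|\ge c|j|^{-\tau}$ for $j\neq0$, where $\|\cdot\|$ is the distance to the integers. This includes the golden mean and almost every frequency. Fix $\epsilon$ and let $N\to\infty$.

1. **If $\epsilon<1$, then $B(E)=(1+o(1))N$,** uniformly for $E$ in the gap.
2. **If $\epsilon>1$, then $B(E)=(2+o(1))N$** at the deepest point of the gap, and at all energies in the gap with $\operatorname{dist}(E,\Sigma)\ge e^{-o(N)}w_N$. The midpoint is one such energy.
3. **In both cases all but $o(N)$ of the poles are simple.** Up to $o(N)$, the numbers of poles of the two orientations are $N$ and $0$ in case 1, and $3N/2$ and $N/2$ in case 2.

For the proof we fix $\epsilon>1$, put $L=\ln\epsilon$, and treat Eq. (1) together with its dual,
$$\epsilon(u_{m+1}+u_{m-1})+2\cos2\pi(k+m\omega)\,u_m=Eu_m. \tag{3}$$
This is Eq. (1) at coupling $1/\epsilon$ and energy $E/\epsilon$, so statement 1 is a statement about Eq. (3).

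Let $g(\phi)=(H-E)^{-1}(0,0)$. It equals $\psi_0^-\psi_0^+$ divided by the Wronskian. The two factors cannot vanish together, and the reflection $\phi\to-\phi$ exchanges them. Hence $g$ is even and has $2B$ real zeros. We use four standard facts.

(a) The Lyapunov exponent $\gamma(E)$ of Eq. (1) is continuous and equals $L$ on $\Sigma$ [14]. By the Thouless formula it is concave in each gap, with $\gamma'=-\int g\,d\phi$. The deepest point of a gap is where $\gamma'=0$. Equation (3) has the same gaps and labels, and its exponent is $h=\gamma-L$ [2]. In a gap, the stable directions of both equations are real analytic and make $N$ net half-turns per period [5,9].

(b) For each $\delta>0$, the $n$-step transfer matrices of Eq. (1) have norm at most $C_\delta e^{(L+\delta)n}$, provided $E$ is close enough to $\Sigma$ and $\phi$ to the real axis. The same holds for Eq. (3) with $L$ replaced by 0. This follows from Furman's uniform bound [15] by compactness and submultiplicativity. The matrix entries are, up to sign, the determinants $f_I=\det(E-H|_I)$ on intervals $I$.

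(c) There is $\beta\in(0,1)$ with the following property. For each $\delta>0$ and all large $n=|I|$, the real phases with $|f_I|<e^{(L-\delta)n}$ have measure at most $\exp(-n^\beta)$, uniformly in $|E|\le2+2\epsilon$ [16].

(d) The sum of $\ln\max(|2\sin\pi(x+j\omega)|,\,n^{-2\tau-1})$ over at most $n+1$ consecutive integers $j$ is $o(n)$, uniformly in real $x$. This is Koksma's inequality [17], since the summand has variation $O(\ln n)$ and the discrepancy has a power saving. For large $n$ the cutoff is inactive when $x=0$ and $0<|j|\le2n^2$.

We argue along an arbitrary sequence of energies lying in gaps with $N\to\infty$. Along it $\operatorname{dist}(E,\Sigma)\to0$, and hence $h\to0$. The constants $C,c>0$ depend only on $\epsilon$ and $\omega$.

We begin with an exact formula for $g$. Choose a real analytic vector along the stable direction of Eq. (3), periodic up to sign. Since $\omega$ is Diophantine, the logarithm of the modulus of its multiplier is $-h$ plus an analytic coboundary. The decaying solutions can therefore be written as
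$$u^+_m=(\sigma e^{-h})^m\,u(k+m\omega),\qquad u^-_m=(\sigma e^{-h})^{-m}\,u(-k-m\omega). \tag{4}$$
Here $\sigma=e^{2\pi is}$ with $s\in\{0,\frac12\}$, and $u$ is real analytic with $u(k+1)=\pm u(k)$. The vector $(u(k),u(k-\omega))$ never vanishes and makes $N$ net half-turns. The number $Z$ of zeros of $u$ in a period is the branch count at coupling $1/\epsilon$, and $Z\ge N$.

Expand $u(k)=\sum_{\nu\in\Lambda}\Psi_\nu e^{2\pi i\nu k}$, where $\Lambda$ is $\mathbb Z$ or $\mathbb Z+\frac12$. Then $\Psi_{-\nu}=\overline{\Psi_\nu}$, and
$$\Psi_{\nu+1}+\Psi_{\nu-1}+2\epsilon\cos(2\pi z_\nu)\Psi_\nu=E\Psi_\nu,\qquad z_\nu=\theta_\nu+i\eta, \tag{5}$$
with $\theta_\nu=\nu\omega+s$ and $\eta=h/2\pi$. Normalize so that $\max|\Psi_\nu|=1$, and let the maximum be attained at $\nu=\pm M$, $M\ge0$.

The Wronskian $W=\epsilon(u_0^-u_1^+-u_1^-u_0^+)$ is invariant under $k\to k+\omega$. It is therefore a nonzero real constant, and averaging over $k$ gives
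$$W=2i\epsilon\sum_\nu\Psi_\nu^2\sin2\pi z_\nu. \tag{6}$$
By duality, the Fourier coefficients of $g$ of order $\pm m$, $m\ge0$, equal the $k$-average of the dual Green function $u_0^-u_m^+/W$. This average is $W^{-1}\sum_\nu\Psi_\nu^2e^{2\pi imz_\nu}$. Summing the geometric series and using $z_{-\nu}=-\bar z_\nu$ mod 1, we obtain, for $|\mathrm{Im}\,\phi|<\eta$,
$$g=\sum_\nu T_\nu,\qquad T_\nu(\phi)=a_\nu\cot\pi(\phi-z_\nu)+\bar a_\nu\cot\pi(\phi-\bar z_\nu),\qquad a_\nu=-\frac{i\Psi_\nu^2}{2W}. \tag{7}$$
The coefficients satisfy $a_{-\nu}=-\bar a_\nu$ and
$$\sum_\nu a_\nu\sin2\pi z_\nu=-\frac1{4\epsilon},\qquad \Big|\sum_\nu a_\nu\Big|=\frac{|\gamma'(E)|}2. \tag{8}$$

Equation (7) suggests the mechanism. We shall find that $\Psi$ has two exponential peaks, at $\pm M$ with $M\simeq N/2$, and that $\eta\simeq e^{-2LM}$. The term $T_\nu$ typically produces two real zeros of $g$ when $|a_\nu|\gg\eta$, and none when $|a_\nu|\ll\eta$. The first case occurs for $|\nu|<2M$, that is, at about $2N$ sites.

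To locate the peaks we use the interpolation method of [3,4], here at a complex phase. Two-peak profiles at real resonant phases were studied in [18].

Let $I$ be an interval of $n$ sites in Eq. (5), with centre $t$. Then $f_I$ is a polynomial in $X_t=\cos2\pi(t\omega+s+i\eta)$, of degree $n$, whose leading coefficient has modulus $(2\epsilon)^n$. For two centres,
$$|X_t-X_{t'}|\ge\tfrac12\,|2\sin\pi(t+t')\omega|\,|2\sin\pi(t-t')\omega|.$$
When $t+t'=0$, the first sine may be replaced by $\sinh h$.

Take $n+1$ centres with $|t|\le n^2$, forming two blocks of consecutive points. Lagrange's formula for the leading coefficient, together with (d), gives
$$\max_t|f_I|\ge\begin{cases}e^{Ln-o(n)}&\text{if no two centres sum to zero},\\ h\,e^{Ln-o(n)}&\text{in every case}.\end{cases} \tag{9}$$
We also have, for $y\in I=[a,b]$, the identity
$$f_I\Psi_y=f_{[y+1,b]}\Psi_{a-1}+f_{[a,y-1]}\Psi_{b+1}. \tag{10}$$

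Let $0\le y_1\le y_2-n$ and $y_2\le n^2/2$. Take the first $\lfloor n/5\rfloor$ centres above $y_1$, and let the remaining centres be those nearest to $y_2$. All of them are positive. Each interval contains the corresponding $y_i$ at distance at least $n/11$ from its ends.

By (9), (10) and (b), once $n$ is large in terms of $\delta$, at least one of $y=y_1,y_2$ satisfies
$$|\Psi_y|\le e^{-(L-\delta)|y-y'|}\,|\Psi_{y'}|\quad\text{for some }y'\text{ with }n/11\le|y-y'|\le n. \tag{11}$$
This is impossible at the maximum $y=M$. So (11) holds whenever $D_y\equiv\big||y|-M\big|\ge n$ and $|y|,M\le n^2/2$.

Given $\nu$, take $n=\lfloor\delta(M+|\nu|)\rfloor$ and iterate (11) starting from $\nu$. Stop on coming within $n$ of $\pm M$, or when the distance travelled exceeds $D_\nu$. All sites visited have modulus at most $3(M+|\nu|)$, and the total distance is at least $D_\nu-n$. Absorbing the case of small $n$ into the constant, we find, far enough along the sequence,
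$$|\Psi_\nu|\le C_\delta\exp[-LD_\nu+C\delta(M+|\nu|)]. \tag{12}$$

This already bounds $Z$. Put $Y=L/4\pi$ and $U(k)=e^{-2\pi iMk}u(k)$. By (12), $\ln|U|\le A\equiv C\delta M+C_\delta$ on the strip $-Y\le\mathrm{Im}\,k\le0$. The mean of $U$ on the middle line is $\Psi_M$, so $\ln|U|\ge0$ somewhere on that line. The Poisson inequality for the periodic subharmonic function $\ln|U|$ then gives $\int_0^1\ln|U|\,dk\ge-CA$.

By Jensen's formula, $\int_0^1\ln|u(k-iy)|\,dk$ is even and convex in $y$, with slope $\pi Z$ at $y=0^+$. Comparing $y=0$ with $y=Y$ gives $\pi ZY\le2\pi MY+CA$. Since $Z\ge N\to\infty$, we conclude that
$$M\to\infty,\qquad N\le Z\le2M+o(M). \tag{13}$$

Next apply the second line of (9) with $n=\lfloor M\rfloor$. Use the centres within $2n/5$ of $M$, and complete the set with the negatives of a block of them. At $y=\pm M$, (10) and (b) give $|f_I|\le C_\delta e^{(L+\delta)10n/11}$ for all these intervals. Hence $h\le e^{-cM}$.

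Let $r_\nu=(|\Psi_\nu|^2+|\Psi_{\nu+1}|^2)^{1/2}$. Propagation from the maximum and (b) give $r_\nu\ge C_\delta^{-1}e^{-(L+\delta)D_\nu}$. We can therefore choose integers $\ell$, with $\sqrt M\le\ell=o(M)$, so that all the $o(M)$ errors in the exponents of these bounds are $o(\ell)$.

From now on, $X\lesssim X'$ and $X=\tilde O(X')$ both mean $|X|\le e^{o(\ell)}|X'|$, and $X\approx X'$ means that this holds in both directions. In particular, fixed powers of $M$ are $\approx1$. We have
$$r_\nu\approx e^{-LD_\nu}\quad(|\nu|\le4M),\qquad r_\nu\le e^{-LD_\nu/2}\quad(|\nu|>4M). \tag{14}$$
The transfer matrices of Eq. (1) of length $n\le5M$ are $\lesssim e^{Ln}$.

We now relate $M$ to the label. The claim is that
$$\kappa\equiv\sum_{\nu>0}|\Psi_\nu|^2\sin2\pi\theta_\nu\approx1,\qquad N=2M+O(\ell). \tag{15}$$
The argument compares a truncated Bloch wave with its complex conjugate, as in [19]. Put
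$$\chi(k)=\sum_{|\nu-M|\le\ell}\Psi_\nu e^{2\pi i\nu k},\qquad \xi(k)=(\chi(k),\chi(k-\omega))^T.$$
By (14) and $h\le e^{-cM}$, we have $u=2\,\mathrm{Re}\,\chi+\tilde O(e^{-L\ell})$, and
$$\xi(k+\omega)=\hat A(k)\xi(k)+\tilde O(e^{-L\ell}),\qquad \hat A=\begin{pmatrix}\sigma(E-2\cos2\pi k)/\epsilon&-1\\1&0\end{pmatrix}.$$
By (b), products of at most $2\ell$ consecutive matrices $\hat A$ are $\lesssim1$.

It follows that $|\xi|\approx1$ everywhere. Indeed, suppose that $|\xi(k_0)|\le e^{-\delta\ell}$ along a subsequence, with $0<\delta<L$. Then $\chi(k_0+j\omega)\lesssim e^{-\delta\ell}$ for $0\le j\le2\ell$. Up to a phase, $\chi$ is a polynomial of degree $2\ell$ in $e^{2\pi ik}$. By (d), the Lagrange basis polynomials for these nodes are $\lesssim1$ on the circle. So $\chi$ would be small everywhere, contradicting $|\Psi_M|=1$.

The function $\Delta(k)=\mathrm{Im}[\chi(k)\overline{\chi(k-\omega)}]$ equals $\pm\det(\mathrm{Re}\,\xi,\mathrm{Im}\,\xi)$. It therefore changes by only $\tilde O(e^{-L\ell})$ under $k\to k+\omega$. It is a trigonometric polynomial of degree at most $2\ell$, so the Diophantine condition forces it to be close to its mean:
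$$\Delta=\sigma\kappa+\tilde O(e^{-L\ell}).$$

Suppose that $|\kappa|\le e^{-\delta\ell}$ along a subsequence, with $0<\delta<L$. Put $Q=\xi^T\xi$, so that $|Q|^2=|\xi|^4-4\Delta^2\approx1$. Then $\xi$ is within $\tilde O(e^{-\delta\ell})$ of $e^{i\vartheta}$ times a real vector, where $e^{2i\vartheta}=Q/|Q|$. Since $\hat A$ is real, $Q/|Q|$ changes by $\tilde O(e^{-\delta\ell})$ under $k\to k+\omega$.

The derivative of $Q/|Q|$ is $\lesssim1$, and the first $e^{\delta\ell/2}$ points of an orbit are $e^{-c\delta\ell}$-dense. Thus $Q/|Q|$ is nearly constant and has winding number zero. But $Q$ contains only frequencies $\ge2M-2\ell>0$, so its winding number is positive. This contradiction proves $\kappa\approx1$.

Consequently $|\mathrm{Re}\,\xi|\ge|\Delta|/|\xi|\gtrsim1$, and $\mathrm{Re}\,\xi$ makes the same net number of half-turns as $(u(k),u(k-\omega))$. Write $\xi=e^{2\pi iMk}\xi_0$. Then $\mathrm{Re}\,\xi$ is the image of $(\cos2\pi Mk,\sin2\pi Mk)^T$ under the invertible periodic matrix $(\mathrm{Re}\,\xi_0,-\mathrm{Im}\,\xi_0)$. Its number of half-turns is therefore $\pm2M$ plus that of $\mathrm{Re}\,\xi_0$. The latter is at most $2\ell$ in modulus, because the components of $\mathrm{Re}\,\xi_0$ have degree at most $\ell$. This proves (15). Together with (13) it gives $Z=N+o(N)$, which is statement 1.

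For statement 2 we first assume that
$$\ln\max(1,|\gamma'(E)|)=o(N), \tag{16}$$
and enlarge $\ell$ so that $\gamma'\lesssim1$. We need the size of $h$ and the phases of the $a_\nu$. Multiplying Eq. (5) by $\overline{\Psi_\nu}$ and summing imaginary parts gives the current,
$$J_\nu\equiv\mathrm{Im}(\Psi_{\nu+1}\overline{\Psi_\nu})=-2\epsilon\sinh h\sum_{\mu>\nu}|\Psi_\mu|^2\sin2\pi\theta_\mu. \tag{17}$$
At the central site, $\nu=0$ or $-\frac12$, the sum equals $\kappa$, while $|J_\nu|\le r_\nu^2\approx e^{-2LM}$. Hence $h\lesssim e^{-2LM}$.

The sequence $p_\nu=\mathrm{Im}(\Psi_\nu/\Psi_M)$ solves Eq. (5) at the real phases $\theta_\nu$, with a source of size $O(h)$. Its initial data are $p_M=0$ and $p_{M+1}=J_M\lesssim h$. Variation of constants gives $p_\nu\lesssim he^{L|\nu-M|}$ for $|\nu|\le4M$.

Let $S=|a_M|$. We use $|\mathrm{Re}\,a_M|=S|p_{-M}|$ and the identity $\zeta^2-|\zeta|^2=2i\zeta\,\mathrm{Im}\,\zeta$ for $\zeta=\Psi_\nu/\Psi_M$. These give
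$$\mathrm{Re}\,a_M\lesssim She^{2LM},\qquad a_\nu=a_M|\Psi_\nu|^2+\tilde O(Sh)\quad(0<\nu\le4M). \tag{18}$$
Substitution into (8) yields
$$\kappa\,\mathrm{Re}\,a_M=-\frac1{8\epsilon}+\tilde O(Se^{-2LM}),\qquad |\mathrm{Im}\,a_M|\le\frac{|\gamma'|}4+\tilde O(Se^{-2LM}).$$
These relations imply first that $S\lesssim1$, and then that $\mathrm{Re}\,a_M\approx1$. With the first part of (18), we arrive at
$$S\approx\mathrm{Re}\,a_M\approx1,\qquad \eta\approx e^{-2LM}. \tag{19}$$

We next show that $g$ is rarely small. Let $G_n$ be the Green function on $[-n,n]$. By (c), outside a set of phases of measure at most $\exp(-\ell^{\beta/2})$, the bound $|f_I|\ge e^{(L-\delta)|I|}$ holds for $[1,\ell]$, for $[-\ell,-1]$, and for all $[-n,n]$ with $n\ge\ell$. For such phases, Cramer's rule and (b) give
$$|G_n(0,\pm n)|\le C_\delta e^{-(L-3\delta)n},\qquad \big|\ln|G_\ell(0,0)|\big|\le4\delta\ell+C_\delta.$$
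By the resolvent identity, $|G_{n+1}(0,0)-G_n(0,0)|\le C_\delta e^{-2(L-3\delta)n}$, and $G_n(0,0)\to g$. Letting $\delta\to0$ slowly, we obtain $g\approx1$ outside the exceptional set.

Put $g^\flat=\sum_{D_\nu\le\ell}T_\nu$. Remove also the $e^{-LD_\nu/2}$-neighbourhood of $\theta_\nu$ for each $\nu$ with $D_\nu>\ell$. On what remains, $g-g^\flat\lesssim e^{-L\ell/2}$. So $g^\flat\approx1$ outside a set of measure at most $2\exp(-\ell^{\beta/2})$.

Let $K=M^3$. The points $\theta_\nu$ with $|\nu|\le K$ are separated by at least $cM^{-3\tau}$. Among those with $D_\nu>\ell$, call $\nu$ *regular* if $|g^\flat(\theta_\nu)|\ge e^{-L\ell/10}$.

The function $g^\flat$ is rational of degree $O(\ell)$ in $e^{2\pi i\phi}$. The set where $|g^\flat|<e^{-L\ell/10}$ thus consists of $O(\ell)$ arcs, each shorter than the separation. Hence all but $O(\ell)$ of these sites are regular.

Put $g_K=\sum_{|\nu|\le K}T_\nu$ and $\rho=e^{-L\ell/2}$. For regular $\nu$, the separation together with (14) and (19) gives $g^\flat(\theta_\nu)\lesssim1$ and
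$$g_K(\phi)=g^\flat(\theta_\nu)+T_\nu(\phi)+O(e^{-L\ell/3})\quad\text{for complex }|\phi-\theta_\nu|\le\rho. \tag{20}$$
The neglected tail satisfies
$$|g-g_K|\le e^{-LK/2}\quad\text{for }|\mathrm{Im}\,\phi|\le\eta/2. \tag{21}$$

For the lower bound on $B$, consider the $2M-O(\ell)$ sites $\nu>0$ with $\ell<D_\nu\le M-2\ell$. We claim that all but $O(\ell)$ of them satisfy
$$|\Psi_\nu|\ge e^{-LD_\nu-L\ell/10}. \tag{22}$$
If (22) fails, then $\Psi_{\nu\pm1}\approx e^{-LD_\nu}$ by (14). For $\nu>M$, use
$$\Psi_{\nu+\ell+1}=f_{[\nu+1,\nu+\ell]}\Psi_{\nu+1}-f_{[\nu+2,\nu+\ell]}\Psi_\nu.$$
With (14), this gives $f_{[\nu+1,\nu+\ell]}\lesssim e^{0.9L\ell}$. Passing to the real phase changes this determinant by at most $he^{C\ell}=o(1)$.

By (c), the real phases at which such a determinant is below $e^{0.95L\ell}$ form $O(\ell)$ arcs, of total length at most $\exp(-\ell^\beta)$. Each arc accounts for at most one $\nu$. For $\nu<M$ the same argument applies to the $\ell$ sites on the left of $\nu$. This proves the claim.

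Take a regular site in this range that satisfies (22). By (18) and (19), $\mathrm{Re}\,a_\nu\approx|a_\nu|\ge\eta e^{3L\ell}$. For small real $x$,
$$T_\nu(\theta_\nu+x)=\frac2\pi\,\frac{x\,\mathrm{Re}\,a_\nu-\eta\,\mathrm{Im}\,a_\nu}{x^2+\eta^2}+o(1).$$
The two points $x=\pm2\eta|a_\nu|/|\mathrm{Re}\,a_\nu|$ lie well inside $[-\rho,\rho]$. At these points $T_\nu$ has opposite signs and modulus at least $e^{2L\ell}$. By (20) and (21), $g$ takes both signs there.

At $x=\pm\rho$, on the other hand, $T_\nu\lesssim e^{-3L\ell/2}$, so $g$ has the sign of $g^\flat(\theta_\nu)$ at both ends. Therefore $g$ changes sign at least twice within $\rho$ of $\theta_\nu$. By evenness it does the same near $\theta_{-\nu}$. These windows are disjoint, so
$$g\text{ has at least }8M-O(\ell)\text{ distinct real zeros.} \tag{23}$$

For the upper bound, take a regular $\nu$ with $|\nu|\ge2M+\ell$ and $a_\nu\ne0$. Then $a_\nu\lesssim\eta e^{-2L\ell}$, so $T_\nu\lesssim e^{-L\ell}$ on the circle $|\phi-z_\nu|=\eta e^{-L\ell}$. By (20), $g_K$ has winding number zero on this circle. It has one pole inside, and hence exactly one zero $z'_\nu$ inside.

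Remove all such pairs by writing $g_K=\Pi R$, where
$$\Pi(\phi)=\prod_\nu\frac{\sin\pi(\phi-z'_\nu)\,\sin\pi(\phi-\bar z'_\nu)}{\sin\pi(\phi-z_\nu)\,\sin\pi(\phi-\bar z_\nu)}.$$
On $|\mathrm{Im}\,\phi|\le\eta/2$ we have $\Pi=1+O(Ke^{-L\ell})$. The factor $R$ is rational in $v=e^{2\pi i\phi}$ and is finite at $v=0$ and $v=\infty$. Its poles come from the $4M+O(\ell)$ remaining sites, so its degree is $d\le8M+O(\ell)$.

Choose $y\in[\eta/4,\eta/2]$ so that the lines $\mathrm{Im}\,\phi=\pm y$ stay at distance at least $c\eta/M$ from the zeros of $R$. Choose also a real $\phi_0$ with $|R(\phi_0)|\ge e^{-\ell}$, which is possible because $g\approx1$ at most phases.

In the ratio $R(\phi)/R(\phi_0)$, with $\phi$ on these lines, each zero contributes a factor at least $c\eta/M$ and each pole a factor at least $c\eta$. By (19), $|g_K|\ge e^{-CM^2}$ on both lines. This exceeds the tail (21), since $K=M^3$. Rouché's theorem on the annulus between the lines now gives
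$$g\text{ has at most }8M+O(\ell)\text{ real zeros, with multiplicity.} \tag{24}$$
Equations (15), (23) and (24) show that $B=4M+O(\ell)=2N+o(N)$.

It remains to check (16) at the energies in statement 2. It holds at the deepest point, so by (19) the maximum of $h$ in the gap is $h_N=e^{-LN+o(N)}$. It also holds throughout the interval on which $|\gamma'|\le1$. There (19) keeps $h$ away from zero, so this interval lies strictly inside the gap, and $\gamma'$ falls from $1$ to $-1$ across it.

On this interval, $|\gamma''|$ is the $k$-average of the squared norm of a row of the dual Green function. By (4), (14) and (19),
$$|\gamma''|\le\frac{C\sup|u|^4}{W^2h}\le e^{LN+o(N)}.$$
Hence $w_N\ge e^{-LN-o(N)}$, in agreement with [11]. Concavity gives $|\gamma'(E)|\le h_N/\operatorname{dist}(E,\Sigma)$. So (16) holds whenever $\operatorname{dist}(E,\Sigma)\ge e^{-o(N)}w_N$, and statement 2 is proved.

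Finally, the number of distinct poles is at least $N$ in case 1, by the winding, and at least $2N-o(N)$ in case 2, by (23). These bounds match the upper bounds with multiplicity, so all but $o(N)$ poles are simple. A simple pole contributes $\pm1$ to the winding, and any other pole contributes at most 1 in modulus. The two orientations therefore differ in number by $N+o(N)$. This gives statement 3.

The winding number of [10] is thus, to leading order, the whole branch count below the critical coupling and half of it above. Since $x$ is monotone in $E$, the orientation of a simple pole determines the sign of the group velocity of the edge state. The exchange $\epsilon\to1/\epsilon$ is a quarter-turn of the lattice, so both counts occur in the same anisotropic system. An edge along the weak hopping direction carries about $N$ channels, almost all moving one way. An edge along the strong direction carries about $3N/2$ forward and $N/2$ backward channels, however slight the anisotropy. How large $N$ must be depends on $\epsilon$ and $\omega$.

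The result is asymptotic and does not give the exact count in an individual gap. It leaves open the critical coupling, Liouville frequencies, and, for $\epsilon>1$, energies in an exponentially thin fraction of the gap next to its edges.
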